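\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oh}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Inner Metric Geometry in Any Dimension]{Inner Metric Geometry of
Isolated Complex Singularities of Any Dimension and Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a normal isolated singularity of a complex algebraic
variety can be metrically conic only if the normalized blow-up of the
singular point is purely log terminal. This remains true when
bi-Lipschitz maps are replaced by quasiconformal ones. We deduce that
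the $n$ lowest weights of a metrically conic weighted homogeneous
singularity of dimension $n$ are equal, provided that it is a complete
intersection (with normalized weights) or has a nonzero plurigenus.
Examples show that there is no other restriction on the weights, and
that without the proviso even the two lowest weights may differ.
\end{abstract}

\maketitle

\section{Introduction}

Near each of its points, an algebraic set is homeomorphic to the cone
over its link. The point is called \emph{metrically conic} when some
homeomorphism with a cone is bi-Lipschitz for the inner metric. All
points of complex curves have this property. Birbrair and Fernandes
\cite{BF} found the first isolated complex singularities which do not.
Their examples are weighted homogeneous surfaces in $\C^3$, defined by
real polynomials, whose two lowest weights differ and whose real parts
satisfy some further conditions.

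For normal surfaces the question has since been settled. Birbrair,
Fernandes and Neumann \cite{BFN1} proved that the two lowest weights of
a metrically conic weighted homogeneous surface are equal (for cyclic
quotients one uses the diagonal action). Birbrair, Neumann and Pichon
\cite[Corollary 1.8 and \S2]{BNP} proved that a normal surface
singularity is metrically conic exactly when its adapted resolution
graph consists of one $\mathcal L$-node with bamboos attached. Its link
is then Seifert fibered.

What replaces these results in dimension $n\geqslant3$? Cycles which
collapse too fast are known to be obstructions \cite{BFG,BFGO,KeM}, but
they have to be found in each case. The strongest result on weights
that we know is due to Kerner and Mendes \cite{KeM}. Let $X$ be a
semi-weighted homogeneous isolated complete intersection singularity
with weights $w_1\leqslant\dots\leqslant w_N$. If $X$ is metrically
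conic and $X\cap\{x_1=0\}$ also has an isolated singularity, they prove
that $w_1=\dots=w_n$. For a more singular section they obtain, under
additional assumptions, a shorter chain of equalities.

Our first result, Theorem \ref{main1}, applies to every normal isolated
singularity, with no assumption on the dimension, the equations or the
symmetries. If the singularity is metrically conic, then the normalized
blow-up $\widetilde X$ of the singular point has an irreducible
exceptional divisor $E$, and the pair $(\widetilde X,E)$ is purely log
terminal. For surfaces this is the condition of \cite{BNP} in other
words. For threefolds the proof also shows that the link is Seifert
fibered. The homeomorphism with a cone need not be semialgebraic, and it
is enough for it to be quasiconformal.

Our second result, Theorem \ref{main2}, concerns semi-weighted
homogeneous singularities. Suppose that the initial part is a complete
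intersection, with the usual normalization of the weights if it is a
hypersurface. Then a conic structure forces the coordinates of lowest
weight to have no common zero on the initial part except the origin. In
particular $w_1=\dots=w_n$, with no hypothesis on a hyperplane section.
The same conclusion holds outside the class of complete intersections as
soon as some plurigenus is nonzero. This includes all singularities of
positive geometric genus, and all $\Q$-Gorenstein ones which are not log
terminal.

The proofs use the deformation to the tangent cone. A conic structure
makes all Milnor fibres of this deformation contractible, after a base
change and normalization. We then prove that a smoothing with acyclic
Milnor fibres has a normal special fibre with rational Gorenstein
singularities. For normal special fibres of dimension two, this step is
contained in the work of Fern\'andez de Bobadilla and Koll\'ar
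\cite[Proposition 15]{BK}.

One would hope that a weighted homogeneous singularity is metrically
conic if and only if the coordinates of lowest weight, for a suitable
action, have no common zero except the origin. In Section 7 we show that
both implications fail for threefolds. There is a metrically conic
threefold whose only weights, up to a common factor, are
$3,4,\dots,13$. There are also two complete intersections with the same
weights and degrees, both satisfying our necessary conditions, of which
only one is metrically conic. On the other hand, every system of weights
with $w_1=\dots=w_n$ belongs to a metrically conic complete
intersection. Thus we determine exactly which weights occur for
metrically conic complete intersections. We do not give a necessary and
sufficient condition for an individual germ of dimension at least three.

\section{Definitions and Notations}

Throughout, $X\subset\C^N$ is an algebraic variety of dimension
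$n\geqslant2$, and $0$ is a normal isolated singular point of $X$, with
maximal ideal $\m$. The other singular points of $X$ play no role. We
delete them, and the points lying over them in all the spaces
constructed below. The set $X-\{0\}$ carries the Riemannian metric
induced from $\C^N$, whose length metric is the \emph{inner metric}. The
letter $C$ denotes positive constants.

The cone $c[M]$ over a closed Riemannian manifold $M$ carries the metric
$dr^2+r^2g_M$. We call $X$ \emph{metrically conic} if the germ of some
$c[M]$ at its vertex is bi-Lipschitz homeomorphic to $(X,0)$. We call
$X$ \emph{quasiconformally conic} if there is a homeomorphism of such
germs which is quasiconformal outside the vertex. The first property
implies the second.

Let $t$ be a regular function on a variety $S$, let $S_0=\{t=0\}$, and
let $U$ be the intersection of $S$ with a small ball centered at
$a\in S_0$. The \emph{Milnor fibre} of $t$ at $a$ is $U\cap\{t=t_0\}$,
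where $t_0\neq0$ is much smaller than the radius. Shrinking the ball
gives a homotopy equivalence of Milnor fibres, and the Milnor fibre is
homotopy equivalent to the infinite cyclic covering of $U-S_0$ defined
by $\log t$ (see \cite{Le1,Di}).

Let $Y$ be a normal variety and $E$ a reduced divisor such that $K_Y+E$
is $\Q$-Cartier. The pair $(Y,E)$ is \emph{purely log terminal} (plt) if
every exceptional divisor over $Y$ has discrepancy greater than $-1$. We
use the following facts \cite[5.20, 5.22, 5.24, 5.50, 5.51]{KM}.
\begin{enumerate}
\item[(P1)] The quotient of a plt pair by a finite group acting freely
outside the divisor is plt.
\item[(P2)] If $(Y,E)$ is plt, then $E$ is normal.
\item[(P3)] A reduced Cartier divisor $E$ is normal with rational
Gorenstein singularities if and only if, near $E$, the divisor $K_Y$ is
Cartier and $(Y,E)$ is plt.
\end{enumerate}
A \emph{plt blow-up} of $X$ is a projective morphism $Y\to X$ which is
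an isomorphism over $X-\{0\}$, whose fibre over $0$ is a prime divisor
$E$, and such that $(Y,E)$ is plt and $-E$ is $\Q$-Cartier and
relatively ample. It is determined by the valuation $\ord_E$, since
$Y=\operatorname{Proj}\bigoplus_k\{f:\ord_Ef\geqslant k\}$.

We say that $X$ \emph{has a nonzero plurigenus} (in the sense of
Watanabe \cite{Wa}) if, for some $m\geqslant1$, some $m$-canonical form
regular on a punctured neighbourhood of $0$ has a pole of order at least
$m$ along an exceptional divisor of a resolution. For $m=1$ this means
that the geometric genus is positive. A $\Q$-Gorenstein singularity has
a nonzero plurigenus if and only if it is not log terminal.

\section{Weighted Homogeneous Singularities}

Let $w_1\leqslant\dots\leqslant w_N$ be positive integers, and write
$s^wx=(s^{w_1}x_1,\dots,s^{w_N}x_N)$. Let $X_w$ be the scheme defined by
the parts of lowest weighted degree of the polynomials vanishing on $X$.
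We say that $X$ is \emph{semi-weighted homogeneous} if $X_w$ is a normal
variety, smooth outside $0$ and not contained in $\{x_1=0\}$. This
includes the weighted homogeneous case $X=X_w$, in a minimal embedding.
It also includes all perturbations of a weighted homogeneous isolated
complete intersection singularity by terms of higher degree.

In this situation, let $Z^w$ be the closure of
$\{(y,s):s\neq0,\ s^wy\in X\}$ in $(\C^N-\{0\})\times\C$. The fibre
$s=0$ is $X_w-\{0\}$, so $Z^w$ is smooth and $s$ is a submersion. The
quotient $X'$ of $Z^w$ by the action
$\lambda(y,s)=(\lambda^wy,\lambda^{-1}s)$ is the \emph{weighted blow-up}
of $X$. Its exceptional divisor $E'$ is irreducible, and its charts are
the quotients of the slices $\{y_i=1\}$ by cyclic groups. By (P1), it is
a plt blow-up. We put
$$F=X_w\cap\{x_1=1\}.$$
This is a smooth affine variety of dimension $n-1$, because $x_1$ has
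nonzero derivative along the orbits through its points.

\begin{prop}\label{icis}
Suppose that the ideal of $X_w$ is generated by $c=N-n\geqslant1$
weighted homogeneous polynomials $f_j$ of degrees $d_j$, without linear
terms. If $H_{n-1}(F;\C)=0$, then $c=1$ and $d_1=w_1+w_i$ for some $i$.
\end{prop}

\begin{proof}
Write $f=(f_1,\dots,f_c)$, $\lambda\cdot f=\sum\lambda_jf_j$ and
$H=\{x_1=1\}$. Note that $d_j\geqslant2w_1$.

\medskip
\noindent{\tt Step 1.} Let $q$ be a common multiple of the weights, let
$\varphi=\sum_{i\geqslant2}|x_i|^{2q/w_i}$, and let $B\subset\C^c$ be a
ball. We claim that $(f,\varphi)\colon H\to\C^c\times\R$ is a submersion
at all points where $f\in B$ and $\varphi$ is large enough.

Otherwise the Curve Selection Lemma gives a semialgebraic curve
$x(\rho)\in H$, parametrized by $\rho=\varphi^{1/2q}\to\infty$, along
which $f$ is bounded and
$$\lambda\cdot\partial_if=\kappa\,\partial_i\varphi\quad(i\geqslant2),
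\qquad 0\neq(\lambda(\rho),\kappa(\rho))\in\C^c\times\R.$$
Evaluating on the velocity of the curve, we obtain
$\operatorname{Re}(\lambda\cdot\rho\,df/d\rho)=q\kappa\varphi$. Since
$f$ is bounded and semialgebraic, $\rho\,df/d\rho$ is bounded. Thus
$|\kappa|\varphi\leqslant C|\lambda|$, and $\lambda\neq0$. As
$|\partial_i\varphi|\leqslant C\varphi\rho^{-w_i}$, we get
$$\rho^{w_i}|\lambda\cdot\partial_if|\leqslant C|\lambda|\qquad
(i\geqslant2).$$
Euler's relations $\sum_iw_ix_i\partial_if_j=d_jf_j$ now give
$|\lambda\cdot\partial_1f|\leqslant C|\lambda|$. Put
$\tilde x=\rho^{-w}x$ and $\tilde\lambda_j=\rho^{d_j}\lambda_j$. For
every $i$,
$$|\tilde\lambda\cdot\partial_if(\tilde x)|
=\rho^{w_i}|\lambda\cdot\partial_if(x)|
\leqslant C\rho^{w_1}|\lambda|\leqslant C\rho^{-w_1}|\tilde\lambda|.$$
But $\tilde x$ tends to a point of $X_w-\{0\}$, where $df$ has rank $c$.
This contradiction proves the claim.

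\medskip
\noindent{\tt Step 2.} We show that $f|_H$ has no critical point.
Suppose that $b$ is one, and take an open ball $B$ containing $0$ and
$f(b)$. By Step 1 and Ehresmann's theorem, the fibres of $f|_H$ over the
regular values in $B$ are all homotopy equivalent to $F$. Also, the
critical points in the fibre through $b$ form a compact algebraic set,
hence a finite one. So $b$ is an isolated complete intersection
singularity of this fibre, and its Milnor fibre has nonzero
$(n-1)$-st Betti number \cite{Lo}. A nearby smooth fibre of $f|_H$ is
obtained from this Milnor fibre by attaching cells of dimension at most
$n-1$, by Morse theory for the distance from a point. Hence
$H_{n-1}(F;\C)\neq0$, a contradiction.

By homogeneity, $df_1,\dots,df_c,dx_1$ are therefore linearly
independent wherever $x_1\neq0$.

\medskip
\noindent{\tt Step 3.} By Bertini's theorem, $\lambda\cdot f$ has an
isolated critical point at $0$ for general $\lambda$. Choose
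$\lambda_0\neq0$ near which its Milnor number is finite and constant.
Let $\Gamma$ be a small representative of the germ at $(0,\lambda_0,0)$
of
$$\{(x,\lambda,\xi)\in\C^N\times\C^c\times\C\ :\
\lambda\cdot df(x)=\xi\,dx_1\}.$$
It is a finite branched covering of a polydisc in the variables
$(\lambda,\xi)$, and over $\xi=0$ it contains only points with $x=0$. By
Step 2, $x_1=0$ on $\Gamma$. Hence $\lambda\cdot f$ is constant on each
component of each curve $\Gamma\cap\{\lambda=\mathrm{const}\}$. All
these components meet $\xi=0$, so $\lambda\cdot f=0$ on $\Gamma$.
Differentiating, we get $\sum f_j\,d\lambda_j=0$ on $\Gamma$, and
therefore $f=0$ on $\Gamma$.

Let $\Sigma$ be the set of points of $X_w-\{0\}$ at which
$dx_1=\sum\nu_j\,df_j$ for some $\nu\in\C^c$. The $\nu_j$ are uniquely
determined. They are regular functions on $\Sigma$, homogeneous of
degrees $w_1-d_j<0$. The points of $\Gamma$ with $\xi\neq0$ give points
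of $\Sigma$ with $\nu=\lambda/\xi$, so $\dim\Sigma\geqslant c$. On a
component of $\Sigma$ of dimension at least two, the $\nu_j$ would
extend to the normalization of its closure. Being bounded near $0$ and
of negative degree, they would all vanish, which is absurd. Thus $c=1$.

Take now $\lambda=\lambda_0=1$. We have seen that the critical points of
$f-\xi x_1$ near $0$ all have critical value $0$. The non-splitting
theorem of Gabrielov, Lazzeri and L\^e \cite{Le2} says that, in a
deformation of an isolated critical point with a single critical value,
there is a single critical point $x(\xi)$. It is then holomorphic in
$\xi$. Differentiating $\partial_1f(x(\xi))=\xi$ at $0$, we find
$\partial_1\partial_if(0)\neq0$ for some $i$. Hence $d_1=w_1+w_i$.
\end{proof}

\section{Milnor Fibres along the Tangent Cone}

The following lemma is an application of the usual capacity estimates
for quasiconformal maps (compare \cite{HK}).

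\begin{lem}\label{qc}
Let $X$ be quasiconformally conic. For every $\eta>0$ there is
$\delta>0$ such that, for all $z\in X-\{0\}$ close enough to $0$, the
component of $X\cap B(z,\delta|z|)$ containing $z$ is contractible
inside $X\cap B(z,\eta|z|)$.
\end{lem}

\begin{proof}
A punctured cone is conformal to a cylinder. So we have a quasiconformal
homeomorphism $g$ from $M\times(0,\infty)$ onto a punctured
neighbourhood of $0$, with the end $\infty$ corresponding to $0$. The
links of $X$ are connected, and hence so is $M$. Put $k=2n$, and call
$\int|\nabla u|^k$ the energy of a continuous Sobolev function $u$. We
use four standard facts; see \cite{HK,IM} for the last three.
\begin{enumerate}
\item[(a)] The volume of $X\cap B(z,r)$ is at most $Cr^k$.
\item[(b)] Composition with $g$ changes energies by a bounded factor.
\item[(c)] (Loewner) If $u$ equals $0$ and $1$ on two continua of
diameter at least $\rho$ in $M\times[s-2,s+2]$, then its energy is at
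least a positive number depending only on $\rho$ and $M$.
\item[(d)] (Gehring) For the small spheres $S_r$ around a point of the
cylinder, $\int(\operatorname{osc}_{S_r}u)^k\,dr/r$ is at most $C$ times
the energy of $u$ on the unit ball around this point.
\end{enumerate}

Let $\tau=-\log|g|$. For large $c$, the set $\{\tau=c\}$ is a continuum
separating the two ends, so its diameter is bounded below. The function
$(\tau-c)/T$, truncated to $[0,1]$, has energy at most $C(1+T)T^{-k}$,
by (a) and (b). If both $\{\tau=c\}$ and $\{\tau=c+T\}$ meet
$M\times[s-1,s+1]$, then (c) gives a bound on $T$ independent of large
$s$. Hence $|g|\leqslant C|z|$ on the unit ball around $p=g^{-1}(z)$. By
(a) and (b), the coordinates of $g/|z|$ have bounded energy on this
ball.

By (d), for small $\rho$ there is $r\in[\rho,\sqrt\rho]$ such that
$g(\partial B(p,r))$ has diameter at most $C|z|\,|\log\rho|^{-1/k}$. By
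the maximum principle on $X-\{0\}$, the set $g(B(p,r))$ lies in the
convex hull of $g(\partial B(p,r))$. So we can fix $\rho$, independent
of $z$ and smaller than the injectivity radius, such that the
contractible set $g(B(p,\rho))$ lies in $B(z,\eta|z|)$.

It remains to see that this set contains the component in the statement.
Fix two arcs in $X$ ending at $0$ with different tangent half-lines.
There is $\delta_0>0$ such that, for all small $z$, one of them avoids
$B(z,\delta_0|z|)$. Put $T=\log(\delta_0/\delta)$, and let $u(x)$ be
$T^{-1}\log(|x-z|/\delta|z|)$, truncated to $[0,1]$. The energy of
$u\circ g$ is at most $C(1+T)T^{-k}$. It equals $1$ on the preimage of
the arc, which crosses the slab around $p$. If the component were not
contained in $g(B(p,\rho))$, then $u\circ g$ would vanish on a path from
$p$ to $\partial B(p,\rho)$. For small $\delta$ this contradicts (c).
\end{proof}

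Let $\widetilde X\to X$ be the normalized blow-up of $\m$, and let $E$
be its reduced exceptional divisor. Let $\widetilde X^j$ be the chart on
which $x_j$ generates $\m\Oh_{\widetilde X}$. Choose a positive integer
$e$ divisible by the orders of $\m$ along all components of $E$. Let $Z$
be the normalization of the closure of
$$\{(y,t)\ :\ t\neq0,\ t^ey\in X\}\quad\text{in}\quad
(\C^N-\{0\})\times\C.$$
The group $\C^*$ acts on $Z$ by
$\lambda(y,t)=(\lambda^ey,\lambda^{-1}t)$. Put
$S^j=\{y_j=1\}\subset Z$. The action defines an unramified covering
$\C^*\times S^j\to\{y_j\neq0\}$. Hence $S^j$ is normal, and it is the
normalization of the cyclic covering $t^e=x_j$ of $\widetilde X^j$. This
covering is unramified outside $E$. By the choice of $e$, the divisor of
$t$ is reduced on each $S^j$, and so on $Z$.

\begin{prop}\label{contr}
If $X$ is quasiconformally conic, then the Milnor fibres of $t$ on $Z$
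and on $S^j$, at all points of $\{t=0\}$, are contractible.
\end{prop}

\begin{proof}
The covering $\C^*\times S^j\to\{y_j\ne0\}$ changes $t$ by a unit, so it
is enough to consider $Z$. Let $a\in Z$ lie over $(v,0)$. For
$0<t\ll\epsilon\ll1$, the set
$$F_\epsilon=\{y\ :\ |y-v|<\epsilon,\ t^ey\in X\}$$
is the disjoint union of the Milnor fibres at the points over $(v,0)$.
For $t\ll\epsilon'\ll\epsilon$, the inclusion
$F_{\epsilon'}\subset F_\epsilon$ is a homotopy equivalence. By Lemma
\ref{qc}, applied at the points $z=t^ey$, it is null-homotopic on each
component. So the components are contractible.

Since $Z$ is normal, the complement of $\{t=0\}$ in a small connected
neighbourhood of $a$ is connected. Thus the monodromy permutes
transitively the components of the Milnor fibre at $a$. Since
$\{t=0\}$ is reduced, $t$ has a local section through a smooth point of
this divisor near $a$. So the monodromy fixes a component, and the
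Milnor fibre is connected.
\end{proof}

\section{Acyclic Smoothings}

\begin{teor}\label{acyclic}
Let $S$ be a normal variety of pure dimension $k+1$, not necessarily
connected, and let $t$ be a regular function on $S$ satisfying:
\begin{enumerate}
\item $S_0=\{t=0\}$ is a reduced divisor and $S-S_0$ is smooth;
\item the Milnor fibre of $t$ at each point of $S_0$ has the integral
homology of a point.
\end{enumerate}
Then $S_0$ is normal, with rational Gorenstein singularities. In
particular $(S,S_0)$ is plt.
\end{teor}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial, so let
$k\geqslant1$. We may assume that $S$ is affine.

\medskip
\noindent{\tt Step 1. Reductions.} A general hyperplane $H$ is
transverse to a Whitney stratification of $(S,S_0)$, so cutting by $H$
does not change the homotopy types of the Milnor fibres. By Bertini's
theorems and induction, $S_0\cap H$ has rational Gorenstein
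singularities. If a Cartier divisor has such singularities, then so does
the ambient space near it \cite{El}. Thus the closed subset of $S_0$
where the conclusion fails does not meet a general hyperplane, and it is
finite. Fix $a\in S_0$. After shrinking $S$, the conclusion holds on
$S_0-\{a\}$, and $t$ has no critical points outside $S_0$.

By (2), the complex of nearby cycles $\psi_t\Q[k]$ is $\Q_{S_0}[k]$.
Since $S-S_0$ is smooth, this complex is self-dual (see \cite{Di}). So
$S_0$ is a rational homology manifold. In particular it is analytically
irreducible at $a$.

Extracting a root of $t$ changes neither $S_0$ nor the hypotheses; the
total space stays normal by (1). By the semistable reduction theorem
\cite{KKMS}, we may therefore assume that there is a projective
resolution $\mu\colon W\to S$, an isomorphism over $S-S_0$, such that
the divisor $D$ of $t$ on $W$ is reduced with simple normal crossings.
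Let $U$ be the intersection of $S$ with a small ball around $a$, and put
$V=\mu^{-1}(U)$ and $\Phi=\mu^{-1}(a)_{\rm red}$. Then $V$ has the
homotopy type of $\Phi$. Write $D\cap V=D_0+\dots+D_r$, where $D_0$ is
the strict transform of $S_0\cap U$ and the other components are
exceptional.

\medskip
\noindent{\tt Step 2. The canonical class.} The Wang sequence and (2)
give
$$H^1(V-D;\C)=\C\,[dt/t],\qquad H^2(V-D;\Z)=0.$$
The group $H^1(V;\C)$ injects into the first of these, and $dt/t$ has
nonzero residues. Hence $H^1(\Phi;\C)=H^1(V;\C)=0$. By the second
equality, $c_1(K_V)$ is the class of a divisor $G=\sum a_iD_i$ with
$a_i\in\Z$. As $D$ is principal, we may take $a_0=0$. Thus
$$K_V\cong\Oh_V(G)\otimes P,\qquad P=\exp\alpha,\quad
\alpha\in H^1(V,\Oh_V).$$

By (P3), outside $a$ the divisor $K_S$ is Cartier and $(S,S_0)$ is plt.
An exceptional divisor which is numerically trivial on the fibres of
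$\mu$ is zero, by the negativity lemma \cite[3.39]{KM}. So, over
$U-\{a\}$, the divisor $G$ is the relative canonical divisor, and the
discrepancy of $D_i$ for $(S,S_0)$ is $a_i-1$. Therefore
\begin{equation}\label{off}
a_i\geqslant1\quad\text{if } i\neq0 \text{ and } D_i\not\subset\Phi.
\end{equation}
It also follows that $G$ is the restriction of an exceptional algebraic
divisor on $W$, again denoted by $G$, such that $G-K_W$ is numerically
trivial on the fibres of $\mu$.

\medskip
\noindent{\tt Step 3. Periods.} We claim that every holomorphic
$(k+1)$-form $\Omega$ on $V$ vanishes along every $D_i\subset\Phi$.

Otherwise the residue of $\Omega/t$ is a nonzero $k$-form on the
projective manifold $D_i$, with logarithmic poles along the other
components of $D$. Let $D_i^\circ$ be the complement of these components
in $D_i$. Nonzero logarithmic forms have nonzero cohomology classes
\cite[3.2.13, 3.2.14]{De}, so the residue has nonzero integral over a
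compact $k$-cycle in $D_i^\circ$. Since $t$ is a submersion along
$D_i^\circ$, this cycle can be moved to the nearby fibres in $V$. By
continuity, the closed form $\Omega/dt$ has a nonzero period on the
Milnor fibre at $a$. This contradicts (2).

\medskip
\noindent{\tt Step 4. The divisor $G$ is effective.} Suppose that
$c=\min a_i<0$, and let $T$ be the sum of the $D_i$ with $a_i=c$. By
\eqref{off}, $T\subset\Phi$. For every reduced projective scheme $Y$
there is a functorial map
$H^1(Y,\Oh_Y)\to\operatorname{Gr}^0_FH^1(Y;\C)$ to the graded piece of
the Hodge filtration, and it is an isomorphism when $Y$ has normal
crossings \cite{DB}. Hence the restriction
$H^1(V,\Oh_V)\to H^1(T,\Oh_T)$ factors through
$\operatorname{Gr}^0_FH^1(\Phi;\C)=0$. So $P|_T$ is trivial, and
$$\omega_T=K_V(T)|_T\cong\Oh_V\bigl(G+T-(c+1)D\bigr)|_T.$$
The divisor on the right is effective and contains no component of $T$.
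Thus $\omega_T$ has a nonzero section. Since $U$ is Stein, the
Grauert--Riemenschneider theorem gives $H^1(V,K_V)=0$. So this section
lifts to a section $\Omega'$ of $K_V(T)$, which has a simple pole along
a component of $T$. The form $t\Omega'$ contradicts Step 3.

\medskip
\noindent{\tt Step 5. Conclusion.} Since $G$ is effective and
exceptional, $\mu_*\Oh_W(G)=\Oh_S$. Since $G-K_W$ is relatively nef and
$\mu$ is birational, the Kawamata--Viehweg theorem gives
$R^j\mu_*\Oh_W(G)=0$ for $j>0$. Hence the composition
$$\Oh_S\longrightarrow R\mu_*\Oh_W\longrightarrow R\mu_*\Oh_W(G)$$
is an isomorphism, and the first arrow has a left inverse. By Kov\'acs's
criterion \cite[Theorem 1]{Ko}, this implies that $S$ has rational
singularities. So $H^1(V,\Oh_V)=0$, the bundle $P$ is trivial, and there
is a holomorphic form on $V$ with divisor $G$. It generates $\omega_S$
at $a$, so $K_S$ is Cartier. By Step 3 and \eqref{off}, $a_i\geqslant1$
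for all $i\neq0$. Finally,
$$K_V+D_0=\mu^*(K_S+S_0)+\sum_{i\neq0}(a_i-1)D_i,$$
and $D_0$ is smooth. Thus $(S,S_0)$ is plt, and (P3) completes the
proof.
\end{proof}

\section{Main Results}

\begin{teor}\label{main1}
Let $0$ be a normal isolated singular point of a complex algebraic
variety $X$ of dimension $n\geqslant2$. If $X$ is metrically conic, or
only quasiconformally conic, then the normalized blow-up of $0$ is a plt
blow-up. That is, its exceptional divisor $E$ is irreducible and
$(\widetilde X,E)$ is purely log terminal.
\end{teor}

\begin{proof}
By Proposition \ref{contr} and Theorem \ref{acyclic}, the pairs
$(S^j,S^j_0)$ are plt. By (P1), so is $(\widetilde X,E)$. The divisor
$E$ is normal by (P2), and connected by Zariski's Main Theorem. Hence it
is irreducible. The relatively ample invertible sheaf
$\m\Oh_{\widetilde X}$ is then given by a positive multiple of $-E$.
\end{proof}

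\begin{cor}
If, moreover, $n=3$, then $\widetilde X$ has only cyclic quotient
singularities, and the link of $X$ carries a smooth circle action
without fixed points.
\end{cor}

\begin{proof}
The surfaces $S^j_0$ have at most Du Val singularities. Every smoothing
of such a singularity has positive Milnor number, so $S^j_0$ is smooth,
as in \cite{BK}. Hence $S^j$ and $Z$ are smooth, and $t$ is a
submersion. The hypersurface $\{|y|=1\}\subset Z$ is transverse to the
$\C^*$-orbits in $\{t=0\}$. By Ehresmann's theorem, the link of $X$ is
diffeomorphic to $\{|y|=1,\ t=0\}$. The unit circle of $\C^*$ acts on
this manifold without fixed points.
\end{proof}

\begin{teor}\label{main2}
Let $X\subset\C^N$ be semi-weighted homogeneous of dimension
$n\geqslant2$, with weights $w_1\leqslant\dots\leqslant w_N$. Suppose
that at least one of the following holds:
\begin{enumerate}
\item $X_w$ is a complete intersection whose equations have no linear
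terms and, if it is a hypersurface of degree $d$, then
$2w_N\leqslant d$;
\item $X$ has a nonzero plurigenus;
\item $H_{n-1}(X_w\cap\{x_1=1\};\C)\neq0$.
\end{enumerate}
If the coordinates of weight $w_1$ have a common zero on $X_w-\{0\}$, in
particular if $w_1<w_n$, then $X$ is not metrically conic, and not even
quasiconformally conic.
\end{teor}

\noindent{\bf Remark.} The inequality in (1) is the usual normalization.
Every weighted homogeneous isolated hypersurface singularity has such
weights, and the inequality is automatic in multiplicity at least three
\cite{Sa}. Some normalization is needed, since the cone $x_1x_3=x_2^2$
also has the weights $1,2,3$. The surfaces in Theorems 5.3 and 5.4 of
\cite{BF} contain no coordinate axis, so they satisfy (1).

\medskip

For case (2) we need the following uniqueness statement. For strictly
log canonical singularities it is known; see \cite{Ku}.

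\begin{prop}\label{unique}
If $X$ has a nonzero plurigenus, then it has at most one plt blow-up.
\end{prop}

\begin{proof}
Let $\sigma$ be an $m$-canonical form as in Section 2. For a prime
divisor $\Gamma$ lying over $0$, put
$A(\Gamma)=1+\ord_\Gamma(\sigma)/m$. On a plt blow-up with exceptional
divisor $E_1$, we have
$$\tfrac1m\operatorname{div}(\sigma)+E_1=A(E_1)E_1+B,$$
where $B$ is $\Q$-Cartier and effective near $E_1$. The discrepancy of
$\Gamma$ for this plt pair is $A(\Gamma)-1-\ord_\Gamma(A(E_1)E_1+B)$.
Hence
$$A(\Gamma)>A(E_1)\ord_\Gamma(E_1)\qquad\text{for }\Gamma\neq E_1.$$
By hypothesis $A(\Gamma)\leqslant0$ for some $\Gamma$, so
$A(E_1)\leqslant0$.

Suppose that $E_2\neq E_1$ is the divisor of another plt blow-up. Put
$b=\ord_{E_2}(E_1)>0$ and $b'=\ord_{E_1}(E_2)>0$. For $0\neq f\in\m$ we
have
$\ord_{E_2}f\geqslant b\ord_{E_1}f\geqslant bb'\ord_{E_2}f$, so
$bb'\leqslant1$. On the other hand, $A(E_1)>b'A(E_2)>bb'A(E_1)$. This is
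impossible when $A(E_1)\leqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $w_1<w_n$, then fewer than $n$ coordinates have weight $w_1$, so they
do have a common zero on $X_w-\{0\}$. We assume that $X$ is
quasiconformally conic and prove that there is no common zero.

By Theorem \ref{main1}, both $(\widetilde X,E)$ and the weighted blow-up
$(X',E')$ are plt blow-ups. It is enough to show that they coincide.
Indeed, the ideal $\m\Oh_{Z^w}=(s^{w_1}y_1,\dots,s^{w_N}y_N)$ is then
invertible. It vanishes only on the irreducible divisor $s=0$, and to
order $w_1$ there, so it equals $(s^{w_1})$. Thus the functions
$s^{w_i-w_1}y_i$ have no common zero on $Z^w$. For $s=0$ this is the
required statement.

\medskip
\noindent{\tt Case (2).} The two blow-ups coincide by Proposition
\ref{unique}.

\medskip
\noindent{\tt Case (3).} As in \cite{BFN1,KeM}, we use the cycles of
$F$. Take $e$ divisible by $w_1$, and write $S=S^1$. Let $Y$ be obtained
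from $Z^w\cap\{y_1=1\}$ by the base change $s=t^{e/w_1}$. The variety
$Y$ is smooth, and $t$ is a submersion along the fibre $Y_0=F$. The
formula
$$(y,t)\longmapsto\bigl((s^{w_i-w_1}y_i)_i,\ t\bigr)$$
lifts to the normalization and defines a morphism $\phi\colon Y\to S$.
It is an isomorphism over $t\neq0$.

The cohomology of $F$ is represented by polynomial forms \cite{Gr}. So
there are an $(n-1)$-cycle $\gamma_0$ in $F$ and a polynomial
$(n-1)$-form $\omega$ on $\C^N$ with $\int_{\gamma_0}\omega\neq0$. Move
$\gamma_0$ to cycles $\gamma_t$ in the fibres $Y_t$, for small $t>0$.
Then $\int_{\gamma_t}\omega\neq0$, and $\omega$ is closed on $Y_t$
because it has top holomorphic degree. Hence $\phi(\gamma_t)$ is not a
boundary in the fibre $S_t$.

Suppose that $\dim\phi(F)<n-1$. The closure of $\phi(F)$ in the affine
variety $S_0$ is affine, so it has no homology in degree $n-1$. Thus
$\phi(\gamma_0)$ is a boundary in $S_0\cap\{|y|<R\}$ for large $R$. We
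choose $R$ so that the sphere $|y|=R$ is transverse to the strata in
$S_0$ of a Whitney stratification of $(S,S_0)$. For small $\epsilon$,
consider the compact set
$$K=S\cap\{|y|\leqslant R,\ |t|\leqslant\epsilon\}.$$
By transversality and proper base change, the restriction
$H^*(K)\to H^*(K_t)$ is the natural map
$H^*(K_0;\Z)\to H^*(K_0;\psi_t\Z)$. By Proposition \ref{contr}, it is an
isomorphism. For small $t$, the cycle $\phi(\gamma_t)$ is homologous in
$K$ to $\phi(\gamma_0)$. So it is a boundary in $K$, hence in $K_t$, a
contradiction.

Therefore $\dim\phi(F)=n-1$. Each component of $F$ dominates $E'$, and
$S\to\widetilde X^1$ is finite. So the birational map from $X'$ to
$\widetilde X$ does not contract $E'$. Thus $\ord_{E'}=\ord_E$, and the
two blow-ups coincide.

\medskip
\noindent{\tt Case (1).} By Proposition \ref{icis}, either (3) holds, or
$X_w$ is a hypersurface with $d=w_1+w_i$. In the latter case
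$2w_N\leqslant d$ forces all the weights to be equal, and there is
nothing to prove.
\end{proof}

\section{Examples: What the Weights Do Not Determine}

We first show that the equality $w_1=\dots=w_n$ cannot be improved. For
surfaces, examples of this kind are due to Birbrair, Fernandes and
Neumann \cite{BFN2} and to Okuma (see \cite[\S1.1]{KeM}).

\begin{teor}\label{ex1}
Let $h_1,\dots,h_c$ be homogeneous polynomials on $\C^n$ defining smooth
hypersurfaces with normal crossings in $\C P^{n-1}$, and let
$2\leqslant a_j\leqslant\deg h_j$. Then the isolated complete
intersection singularity
$$X=\{(x,y)\in\C^n\times\C^c\ :\ y_j^{a_j}=h_j(x),\ j=1,\dots,c\}$$
is metrically conic.
\end{teor}

\begin{proof}
Let $L=X\cap\{|x|=1\}$, $q_j=\deg h_j/a_j$ and $\epsilon_j=r^{q_j-1}$.
In the parametrization $(r,x,y)\mapsto(rx,(r^{q_j}y_j)_j)$ by
$(0,1]\times L$, the metric of $X$ is equivalent to
$$dr^2+r^2g_\epsilon,\qquad
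g_\epsilon=|dx|^2+\sum\epsilon_j^2|dy_j|^2.$$
It is enough to replace the $\epsilon_j$ by $1$, one at a time.

Fix $j$. By the normal crossing condition and a partition of unity, the
coordinate vector fields of $\C$ lift through $h_j$ to vector fields on
the unit sphere near $\{h_j=0\}$ which annihilate $h_l$ near
$\{h_l=0\}$, for all $l\neq j$. They give a product neighbourhood of
$\{h_j=0\}$. It lifts to a product neighbourhood
$L_j\times\{|y_j|\leqslant u_0\}$ of $L_j=L\cap\{y_j=0\}$, whose first
projection preserves $y_l$ where $|y_l|$ is small. Where $|y_l|$ is not
small, $|dy_l|\leqslant C|dx|$. So on this neighbourhood $g_\epsilon$ is
equivalent, uniformly in $\epsilon\in(0,1]^c$, to
$$g_\epsilon|_{L_j}+(\epsilon_j+|y_j|^{a_j-1})^2|dy_j|^2.$$
Keep the point of $L_j$ and the argument of $y_j$ fixed, and replace
$u=|y_j|$ by
$$\theta(u)=\epsilon_ju+(1-\epsilon_j)u^{a_j}/u_0^{a_j-1}.$$
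Extend this map by the identity outside the neighbourhood. Both
$\theta'(u)$ and $\theta(u)/u$ are comparable to $\epsilon_j+u^{a_j-1}$,
and $r\,\partial\theta/\partial r$ is bounded. Hence we obtain a
bi-Lipschitz map from $dr^2+r^2g_\epsilon$ to the same metric with
$\epsilon_j$ replaced by $1$.
\end{proof}

\begin{cor}
Let $N>n\geqslant2$. Positive integers $w_1\leqslant\dots\leqslant w_N$
are the weights of some metrically conic isolated complete intersection
singularity of dimension $n$, normalized as in Theorem \ref{main2}(1),
if and only if $w_1=w_n$.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{main2}. For the converse,
take $a_j=2w_1$ and general $h_j$ of degree $2w_{n+j}$ in Theorem
\ref{ex1}.
\end{proof}

\begin{teor}\label{ex2}
Let $h_1,h_2$ be general homogeneous polynomials of degrees $4$ and $6$
on $\C^3$. The threefolds
$$\{y_1^2=h_1,\ y_2^3=h_2\}\qquad\text{and}\qquad
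\{y_1y_2=h_1,\ y_1^3+y_2^3=h_2\}$$
have isolated singularities, weights $1,1,1,2,2$ and degrees $4,6$. The
first is metrically conic and the second is not.
\end{teor}

On both threefolds, $x=0$ implies $y=0$. So $\m$ becomes invertible and
relatively ample on the weighted blow-up, which is therefore the
normalized blow-up. Hence neither Theorem \ref{main1} nor Theorem
\ref{main2} gives a sufficient condition for a threefold to be
metrically conic.

\begin{proof}
The singularities are isolated by Bertini's theorem, and the first is
metrically conic by Theorem \ref{ex1}. Choose $x_0\neq0$ with
$h_1(x_0)=h_2(x_0)=0$. The map $(h_1,h_2)$ is a submersion at $x_0$, so
it has a local section $\sigma$ with $\sigma(0,0)=x_0$. For small $r>0$,
the loop
$$\gamma_r(\theta)=\bigl(r\,\sigma(r,2r^{3/2}\cos3\theta),\
r^{5/2}e^{i\theta},\ r^{5/2}e^{-i\theta}\bigr)$$
lies on the second threefold. Its length is at most $Cr^{5/2}$, and its
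distance from $0$ is comparable to $r$. If the threefold were metrically
conic, $\gamma_r$ would be contractible within distance $Cr^{5/2}$ of
itself. But $h_1=r^5$ on $\gamma_r$ and $|dh_1|\leqslant Cr^3$ nearby.
So $h_1=y_1y_2$ does not vanish in this region. This is a contradiction,
because $y_1$ has winding number one along $\gamma_r$.
\end{proof}

Finally, the theorem of \cite{BFN1} does not extend to all threefolds,
whichever action is chosen. So conditions (1)--(3) cannot simply be
omitted from Theorem \ref{main2}.

\begin{teor}\label{ex3}
There is a metrically conic normal isolated threefold singularity,
minimally embedded in $\C^{11}$, which is weighted homogeneous with
weights $3,4,\dots,13$. Up to a common factor, it has no other system of
positive weights in any minimal embedding.
\end{teor}

\begin{proof}
Give the variables $z,u,v$ the weights $1,3,5$, and put
$$z'=z^{-1},\qquad u'=zu,\qquad v'=z^8v+z^7u^2+z^4u^3,$$
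$$R=\C[z,u,v]\cap\C[z',u',v'].$$
For $0\leqslant k\leqslant8$, let $v_k$ be obtained from
$(z')^{8-k}v'=z^kv+z^{k-1}u^2+z^{k-4}u^3$ by omitting the terms with a
negative power of $z$. The omitted terms are polynomials in $z',u'$.
Hence the eleven elements $u,zu,v_0,\dots,v_8$ belong to the graded ring
$R$. Their weights are $3,4,\dots,13$.

Filter $R$ by the order in $(u,v)$, which is also the order in
$(u',v')$. Regularity in both systems of variables shows that leading
forms are combinations of monomials $z^iu^jv^l$ with
$0\leqslant i\leqslant j+8l$. These monomials span the ring
$$A=\C[u,zu,v,zv,\dots,z^8v],$$
whose generators are the leading forms of our eleven elements. So
$\operatorname{gr}R=A$. Each weight space of $R$ has finite dimension.
It follows that the eleven elements generate $R$ minimally, and that the
filtration is the $\m$-adic one.

Let $X=\operatorname{Spec}R$. Its scheme-theoretic tangent cone is
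$\operatorname{Spec}A$, the cone over a smooth rational normal scroll in
$\C P^{10}$. Hence $X$ is normal, with an isolated singularity.
Moreover, the closure of $\{(x/|x|,|x|):x\in X-\{0\}\}$ is a smooth
manifold with boundary, on which $r=|x|$ is a submersion near $r=0$.
Trivializing it, we parametrize $X$ by $(r,p)\mapsto r\,\theta_r(p)$.
Here $\theta_r$ is a family of embeddings of the link in the unit
sphere, smooth up to $r=0$. So $X$ is metrically conic.

An automorphism of $(X,0)$ commuting with the given action preserves the
weight spaces $R_3=\C u$, $R_4=\C zu$ and $R_5=\C v$. So it multiplies
$z,u,v$ by constants $\zeta,\alpha,\beta$. It sends $v'$ to
$$\zeta^8\beta\,v'+(\zeta^7\alpha^2-\zeta^8\beta)(z')^{-5}(u')^2
+(\zeta^4\alpha^3-\zeta^8\beta)(z')^{-1}(u')^3.$$
This element lies in $R$ only if $\alpha=\zeta^3$ and $\beta=\zeta^5$.
Thus the given $\C^*$ is its own centralizer, and it is a maximal torus.
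By Hauser and M\"uller \cite{HM}, the automorphism group of an algebraic
singularity has a reductive subgroup containing a conjugate of every
reductive subgroup. Hence every $\C^*$-action on $(X,0)$ is conjugate to
a power of the given one. Its weights on $\m/\m^2$ are therefore
proportional to $3,4,\dots,13$.
\end{proof}

\end{document}
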